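# Quenched compound Poisson laws without spectral perturbation or uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atnip, Froyland, González-Tokman and Vaienti proved a quenched compound Poisson law for visits to shrinking targets. They assume spectral estimates, uniform in the environment, for a transfer operator cocycle and for its perturbations. We remove the uniformity and the spectral assumptions on the perturbations. We also strengthen the conclusion: the whole set of visit times is close in total variation to a Poisson cluster process. Under uniform exponential decay the error is $O(\log n/n)$, and this order is optimal. For arbitrary ergodic driving, we obtain explicit limit laws for two classes of interval maps. The first consists of maps that expand on average, with no mixing or covering assumption. The second consists of random intermittent maps whose parameter is below $1$ with positive probability.

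## 1. Introduction

### 1.1 Setting

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,m)$. Let $T_\omega$ be maps, jointly measurable in $(\omega,x)$, and put $T^k_\omega=T_{\sigma^{k-1}\omega}\circ\dots\circ T_\omega$. Let $(\mu_\omega)$ be a measurable family of probability measures that is equivariant: $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$.

Let $H_{\omega,n}$ be measurable random targets, not necessarily nested. On the fibre over $\omega$, equipped with $\mu_\omega$, put
$$X_k=1_{H_{\sigma^k\omega,n}}\circ T_\omega^k,\qquad X_F=\prod_{k\in F}X_k,$$
$$S_{\omega,n}=\sum_{k<n}X_k,\qquad V_{\omega,n}=\sum_{k<n}X_k\delta_k,\qquad N_{\omega,n}=\sum_{k<n}X_k\delta_{k/n}.$$
We identify $V_{\omega,n}$ with the set of visit times.

Let $\Psi(z)=\sum_{\ell\ge1}\lambda_\ell(1-z^\ell)$, where $\lambda_\ell\ge0$ and $\sum\lambda_\ell<\infty$. The *compound Poisson process with exponent $\Psi$* is the random measure on $[0,1]$ with Laplace functional $f\mapsto\exp(-\int_0^1\Psi(e^{-f(u)})\,du)$. Its total mass has generating function $e^{-\Psi}$. Let $\mathcal{CP}$ denote the set of all laws with such a generating function.

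### 1.2 Previous results

The main theorem of Atnip, Froyland, González-Tokman and Vaienti [1] states that, for a.e. $\omega$,
$$\mu_\omega\big(e^{isS_{\omega,n}}\big)\to\exp\Big(-(1-e^{is})\int t_\omega\theta_\omega(s)\,dm\Big).\tag{1}$$
It assumes:

- spectral decompositions, with bounds uniform in $\omega$, for the transfer operator cocycle and for its twists by $e^{is1_{H_{\omega,n}}}$ (their (C1)–(C7));
- the existence of certain short-return limits (their (C8));
- uniformly bounded convergence $n\mu_\omega(H_{\omega,n})\to t_\omega$ (their (S)).

The spectral hypotheses are verified there for countable families of uniformly expanding, uniformly covering interval maps.

The other closest quenched results that I know of are these.

- Freitas, Freitas, Magalhães and Vaienti [9] obtain point process limits under quantitative mixing of the driving.
- Amorim, Haydn and Vaienti [2] obtain compound Poisson limits under uniform quenched and annealed polynomial decay of correlations, along sufficiently fast shrinking sequences of targets. They leave genuinely non-uniformly expanding examples to future work.
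- Auer [4] proves a Poisson law, without clustering, that needs no integrability of the mixing constants. He assumes stretched exponential mixing of all orders, uniformly smooth maps, uniformly bounded densities and aperiodicity.
- For compositions of intermittent maps, Freitas, Freitas and Vaienti [10] prove extreme value laws for parameters below $1/7$ and generic centres.
- Wang [15] proves strong Borel–Cantelli laws for random intermittent maps, and limit laws for visits near the neutral point. His compound Poisson limit for ergodic driving concerns excursions to that point, with parameters in a compact subset of $(0,1)$.

For deterministic mixing systems, total variation bounds are known; see for example [11].

### 1.3 New results

We use the following hypotheses.

**(H0)** The function $t^*(\omega)=\sup_n n\mu_\omega(H_{\omega,n})$ is integrable.

**(H1)** There is a measurable $K:\Omega\to[1,\infty)$ and, for a.e. $\omega$, a summable sequence $a_\omega(k)\geq 0$ such that
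$$n\mu_\omega(X_0X_k)\le K(\sigma^k\omega)\big(a_\omega(k)+K(\omega)/n\big)\qquad(n,k\ge1).$$

**(H2)** For every finite $F\subset\mathbb N_0$ containing $0$, every $\varepsilon>0$ and a.e. $\omega$,
$$\psi_{F,\varepsilon,n}(\omega):=n\sup_B|\mathrm{Cov}_{\mu_\omega}(X_F,1_B)|\to0,$$
where $B$ ranges over events determined by $(X_k)_{k\ge\varepsilon n}$.

**(H3)** For every $L\ge0$ and a.e. $\omega$, the polynomials $n\mu_\omega(X_0z^{X_1+\dots+X_L})$ converge coefficientwise as $n\to\infty$. Call the limit $u_L(\omega,z)$, and put $t=u_0$.

No integrability or temperedness of $K$ or $a$ is required.

Fix $L\geq1$. For $0\le j<n$ and $0\in\Lambda\subset\{0,\dots,L\}$, let
$$E_{j,\Lambda}=\{V_{\omega,n}\cap[j-L,j+L]=j+\Lambda\}.$$
Take independent Poisson variables $\xi_{j,\Lambda}$ with means $\mu_\omega(E_{j,\Lambda})$, and define the Poisson cluster process
$$\Pi^L_{\omega,n}=\sum_{j,\Lambda}\xi_{j,\Lambda}\sum_{i\in\Lambda}\delta_{j+i}.$$
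The law of its total mass is in $\mathcal{CP}$.

**Theorem A.** Assume (H0)–(H2). For a.e. $\omega$ the following hold.

1. $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}d_{TV}(V_{\omega,n},\Pi^L_{\omega,n})=0$. In particular, $d_{TV}(S_{\omega,n},\mathcal{CP})\to0$.
2. If (H3) also holds, then $N_{\omega,n}$ converges in law to the compound Poisson process with exponent
$$\Psi(z)=(1-z)\lim_{L\to\infty}\int u_L(\omega,z)\,dm(\omega),\qquad|z|\le1.$$
Its weights satisfy $\sum\ell\lambda_\ell=\int t\,dm$.
3. Both statements remain true when the initial point has any law $\rho\ll\mu_\omega$ such that $d_{TV}((T_\omega^k)_*\rho,\mu_{\sigma^k\omega})\to0$.

We next give a criterion in the setting of [1]. Suppose $\mu_\omega=\phi_\omega\nu_\omega$ for probability measures $\nu_\omega$. Let $P_\omega$ be the normalised transfer operator, so that $\nu_{\sigma\omega}(u\,P_\omega f)=\nu_\omega(f\cdot u\circ T_\omega)$. Let $\mathcal B_\omega$ be normed spaces of $\nu_\omega$-integrable functions containing $1$ and $\phi_\omega$. Consider the following conditions, for a.e. $\omega$.

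**(D1)** Some $C(\omega)<\infty$ bounds $\|\phi_\omega\|$, the norm of $P_\omega:\mathcal B_\omega\to\mathcal B_{\sigma\omega}$, and the norms of the multiplications by $1_{H_{\omega,n}}$ on $\mathcal B_\omega$ for all $n$.

**(D2)** For a finite measurable $K$ and summable sequences $a_\omega$, we have $\phi_\omega\ge1/K(\omega)$ and
$$\|P_\omega^kf-\nu_\omega(f)\phi_{\sigma^k\omega}\|_\infty\le K(\sigma^k\omega)a_\omega(k)\|f\|\qquad(f\in\mathcal B_\omega,\ k\ge1).$$

**Theorem B.**

1. (H0), (D1) and (D2) imply (H1) and (H2). Moreover, Theorem A(3) applies to $\rho=\nu_\omega$.
2. Suppose in addition that $t^*,C,K$ are bounded and that $a_\omega(k)\le c\gamma^k$ for constants $c$ and $\gamma<1$. Then there are constants $c_1,c_2$ such that, for a.e. $\omega$ and all $n\ge2$,
$$d_{TV}\big(V_{\omega,n},\Pi_{\omega,n}^{\lceil c_1\log n\rceil}\big)\le c_2\frac{\log n}{n}.$$
3. This order is optimal, even for the count alone. For the doubling map with Lebesgue measure and $H_n=[\frac12,\frac12+\frac1n)$, there is $c_3>0$ such that $d_{TV}(S_n,\mathcal{CP})\ge c_3\log n/n$ for all large $n=2^\ell$.

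Section 4.4 recovers (1) from Theorems A and B.

Finally, we consider two classes of maps of $[0,1]$.

**Class (E): expansion on average.** The map $T_\omega$ has $N_\omega<\infty$ monotone branches, each a $C^1$ diffeomorphism of an open interval onto its image. The function $G_\omega=1/|T_\omega'|$ has bounded variation. The quantities $N_\omega$, $\sup G_\omega$ and $\operatorname{var}G_\omega$ are measurable and satisfy
$$\log(N_\omega+\sup G_\omega+\operatorname{var}G_\omega)\in L^1(m),\qquad\int\log\sup G_\omega\,dm<0.$$
Absolutely continuous equivariant families for such systems were constructed by Buzzi [5].

**Class (I): intermittent maps.** Let $\alpha:\Omega\to(0,\infty)$ be measurable, possibly unbounded, with $m(\alpha<1)>0$. Let $T_\omega$ be the Liverani–Saussol–Vaienti map
$$T_\omega x=x\big(1+(2x)^{\alpha(\omega)}\big)\ \text{ on }[0,\tfrac12],\qquad T_\omega x=2x-1\ \text{ on }(\tfrac12,1].$$

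For these classes $P_\omega$ is the transfer operator with respect to Lebesgue measure. An equivariant family $\mu_\omega=h_\omega\,\mathrm{Leb}$ is *exact* if, for a.e. $\omega$, we have $\|P_\omega^kf\|_1\to0$ for every $f\in L^1$ that has integral zero and vanishes on $\{h_\omega=0\}$.

We show in Section 5.3 that class (I) has a unique absolutely continuous equivariant family. It is exact, equivalent to Lebesgue measure, and satisfies $h_\omega(x)\le1/x$.

Call the targets *admissible* if, for a.e. $\omega$:

- $H_{\omega,n}$ is a union of intervals whose number is bounded in $n$;
- $\ell^*(\omega):=\sup_n n\,\mathrm{Leb}(H_{\omega,n})<\infty$;
- in class (I), $\liminf_n\operatorname{dist}(0,H_{\omega,n})>0$.

**Theorem C.** Let $(T_\omega)$ be of class (E) or (I), let $\mu_\omega=h_\omega\,\mathrm{Leb}$ be equivariant, and assume (H0).

1. If $(\mu_\omega)$ is exact and the targets are admissible, then (H1) and (H2) hold.
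2. Assume only that $\mu_\omega(dx)\,m(d\omega)$ is ergodic for the skew product. Let $H_{\omega,n}$ be a finite union of balls in $[0,1]$ with distinct measurable centres $x_i(\omega)$, nonzero in class (I). Suppose their radii satisfy $nr_{i,n}(\omega)\to r_i(\omega)\in(0,\infty)$. Then, for a.e. $\omega$ and every initial law $\rho\ll\mu_\omega$, the process $N_{\omega,n}$ converges in law to the compound Poisson process with exponent
$$\Psi(z)=(1-z)\int_\Omega\sum_{i,\pm}h_\omega(x_i\pm)\int_0^{r_i(\omega)}z^{R(\omega,i,\pm,u)}\,du\,dm,\qquad0\le z<1.\tag{2}$$
Here $R(\omega,i,\pm,u)$ is the number of $k\ge1$ for which some $j$ satisfies
$$T_\omega^k(x_i\pm)=x_j(\sigma^k\omega)\quad\text{and}\quad u\,|(T_\omega^k)'(x_i\pm)|<r_j(\sigma^k\omega).$$
The symbols $x_i\pm$ denote one-sided limits at $x_i(\omega)$, and the terms $0-$ and $1+$ are omitted.

Part 2 needs no hypothesis like (C8). The centres may be periodic points or discontinuities.

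In class (I), the bound $h_\omega(y)\le1/y$ gives $n\mu_\omega(B(x,r/n))\le4r/x$. Thus (H0) is automatic for a fixed centre, and we obtain the following.

**Corollary D.** In class (I), fix any $x\in(0,1]$ and $r>0$. For a.e. $\omega$, under Lebesgue measure, the process of visits to $B(x,r/n)$ converges in law to the compound Poisson process (2).

**Scope.** The hypotheses of [2] and [4] are of a different kind, and I do not claim to subsume those theorems. In particular, I do not verify (H1)–(H2) for invertible fibre maps. I also do not treat targets at the neutral point.

**Methods.** Conditions (H1) and (H2) are relatives of the Leadbetter-type conditions in [9]. Section 2 combines declumping [3] with one-sided replacement as in Chazottes–Collet [6]. Discarding unfavourable environments also appears in [4]. Replacing decay rates by $L^1$ compactness adapts an idea of Zweimüller [16] for deterministic systems.

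## 2. A finite inequality

Let $X_0,\dots,X_{n-1}$ be arbitrary $\{0,1\}$-valued random variables, and set $X_j=0$ for other $j$. Put $p_j=\mathbb EX_j$, and define $V$, $E_{j,\Lambda}$ and $\Pi^L$ as above.

Fix integers $g\ge L\ge1$. Call $j$ *bad* if $X_j=1$ and there is a visit in $(j+L,j+2g]$. Put
$$b_1=\mathbb E\,\#\{\text{bad }j\},\qquad b_2=\sum_j\sum_{k=0}^{2g}p_jp_{j+k},\qquad b_3=\sum_{j,\Lambda}\sup_B|\mathrm{Cov}(1_{E_{j,\Lambda}},1_B)|.$$
In $b_3$, the event $B$ is determined by $(X_i)_{i\ge j+g}$.

Let $Y_j=\Lambda$ on $E_{j,\Lambda}$, and let $Y_j=\emptyset$ if none of these events occurs. For numbers $w_i\in[0,1]$, put
$$W=\sum_j\Big(1-\prod_{i\in Y_j}w_{j+i}\Big),\qquad W'=\sum_j(1-w_j)X_j\prod_{k=1}^Lw_{j+k}^{X_{j+k}}.$$

**Lemma 1.** We have
$$d_{TV}(V,\Pi^L)\le3b_1+3b_2+2b_3,\qquad\mathbb E|W-W'|\le2b_1.$$
Consequently,
$$\Big|\mathbb E\prod_iw_i^{X_i}-e^{-\mathbb EW'}\Big|\le5b_1+3b_2+2b_3.\tag{3}$$

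*Proof.* Split $V$ into maximal *runs* whose consecutive gaps are at most $L$. Then $Y_j\neq\emptyset$ exactly when $j$ starts a run. If a visit $j$ is not bad, all later points of its run lie in $(j,j+L]$. Hence, outside an event of probability at most $b_1$,
$$V=\sum_j\sum_{i\in Y_j}\delta_{j+i}.$$

Let $Y_j'$ be copies of the $Y_j$, independent of each other and of $Y$. Replacing coordinates one at a time from the left gives
$$d_{TV}(Y,Y')\le\sum_jd_{TV}\big((Y_j,Y_{>j}),(Y_j',Y_{>j})\big).$$
For a test function $\Phi$ with values in $[0,1]$, put $\Phi_\Lambda=\Phi(\Lambda,\cdot)-\Phi(\emptyset,\cdot)$. Then $|\Phi_\Lambda|\le1$ and
$$\mathbb E\Phi(Y_j,Y_{>j})-\mathbb E\Phi(Y_j',Y_{>j})=\sum_{\Lambda\ne\emptyset}\mathrm{Cov}\big(1_{E_{j,\Lambda}},\Phi_\Lambda(Y_{>j})\big).$$

Inside $\Phi_\Lambda$, replace $Y_i$ by $\emptyset$ for $j<i<j+g+L$. Let $D$ be the event that this changes some coordinate. The sum of covariances changes by at most
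$$2\mathbb P(Y_j\ne\emptyset,\,D)+2p_j\mathbb P(D)\le2\mathbb P(j\text{ bad})+2p_j\sum_{k=1}^{2g}p_{j+k},$$
because the starts of different runs are more than $L$ apart.

The modified function takes values in $[-1,1]$ and is determined by $(X_i)_{i\ge j+g}$. Its covariance with $1_{E_{j,\Lambda}}$ is therefore at most twice the corresponding supremum in $b_3$. Thus $d_{TV}(Y,Y')\le2(b_1+b_2+b_3)$.

Finally, Bernoulli and Poisson laws with the same mean $q$ are at distance at most $q^2$. Replacing each $Y_j'$ by a Poisson number of independent nonempty shapes therefore costs at most $\sum p_j^2\le b_2$. This proves the first bound.

For the second bound, consider a run $J$. A point $j\in J$ that is not bad contributes $(1-w_j)\prod_{i\in J,\,i>j}w_i$ to $W'$. Summed over all $j\in J$, these expressions telescope to $1-\prod_{i\in J}w_i$. So a run without bad points contributes equally to $W$ and $W'$.

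A run with $b\ge1$ bad points contributes a number in $[0,1]$ to $W$ and a number in $[0,1+b]$ to $W'$. The difference is at most $2b$, which proves the second bound.

The generating functional of $\Pi^L$ at $(w_i)$ equals $e^{-\mathbb EW}$, so (3) follows. ∎

## 3. Proof of Theorem A

We use the following form of Maker's ergodic theorem [13]. If $f_n\to f$ a.e. and $\sup_n|f_n|\in L^1(m)$, then for a.e. $\omega$ and every continuous $\chi$,
$$\frac1n\sum_{j<n}\chi(j/n)f_n(\sigma^j\omega)\to\int_0^1\chi\cdot\int f\,dm.\tag{4}$$
For $f_n=f$, this follows from Birkhoff's theorem by approximating $\chi$ with step functions. For the general case, apply Birkhoff's theorem to $\sup_{n\ge N}|f_n-f|$ and let $N\to\infty$.

Apply Lemma 1 to $X_0,\dots,X_{n-1}$ with $g=\lceil\varepsilon n\rceil$, where $\varepsilon\in\{1/2,1/3,\dots\}$.

**Lemma 2.** For a.e. $\omega$ and all $L$ and $\varepsilon$, we have $b_3\to0$ and $\limsup_nb_2\le2\varepsilon(\int t^*\,dm)^2$. Moreover,
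$$\Delta_L:=\lim_{\varepsilon\to0}\limsup_{n\to\infty}b_1\longrightarrow0\qquad(L\to\infty).$$

*Proof.* By equivariance, $(X_{i+k})_{k\ge0}$ has the same law under $\mu_\omega$ as $(X_k)_{k\ge0}$ has on the fibre over $\sigma^i\omega$.

*The term $b_3$.* Expanding the factors $1-X_i$ writes $1_{E_{j,\Lambda}}$ as a signed sum of distinct products $X_{i+F}$. Here $\max(0,j-L)\le i\le j$ and $0\in F\subset[0,2L]$. Hence
$$b_3\le2^L(L+1)\sum_{0\in F\subset[0,2L]}\frac1n\sum_{i<n}\psi_{F,\varepsilon,n}(\sigma^i\omega).\tag{5}$$
The functions $\psi$ are measurable, since the supremum may be restricted to the countably many events depending on finitely many $X_k$. They are bounded by $t^*$. So (H2) and (4) give $b_3\to0$.

*The term $b_2$.* We have $p_j\le t^*(\sigma^j\omega)/n$. By Birkhoff's theorem, $n^{-1}\sum_{j<un}t^*(\sigma^j\omega)\to u\int t^*\,dm$ uniformly for bounded $u$. The stated bound follows.

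*The term $b_1$.* We may assume that $a_\omega(k)$ is measurable, by replacing it with the least nonnegative value for which (H1) holds. Call a time $j$ *$M$-regular* if $K(\sigma^j\omega)\le M$. Put
$$\delta(M)=\int_{\{K>M\}}t^*\,dm,\qquad\eta(M,R)=\int\min\Big(t^*(\omega),\,M\sum_{k>R}a_\omega(k)\Big)dm.$$
By dominated convergence, $\delta(M)\to0$ as $M\to\infty$, and $\eta(M,R)\to0$ as $R\to\infty$ for fixed $M$.

Birkhoff's theorem and (H1) give two estimates as $n\to\infty$:

- The expected number of visits that are not $M$-regular is at most $\delta(M)+o(1)$.
- The expected number of $M$-regular visits $j$ followed by an $M$-regular visit in $(j+R,j+2g]$ is at most $\eta(M,R)+2\varepsilon M^2+o(1)$.

Fix $M_0\le M$ and $R$. Every bad $j$ is of one of four kinds.

1. It is not $M_0$-regular.
2. It is $M_0$-regular and is followed by an $M_0$-regular visit in $(j+R,j+2g]$.
3. It is $M_0$-regular and is followed by an $M$-regular visit in $(j+L,j+2g]$.
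4. It is none of these.

To a point $j$ of the fourth kind, assign a visit $d\in(j,j+2g]$ that is not $M$-regular. If $j<j'$ are assigned the same $d$, then $j'-j\le R$, since otherwise $j$ would be of the second kind. So each $d$ is assigned to at most $R+1$ points. Therefore
$$\limsup_nb_1\le\delta(M_0)+\eta(M_0,R)+\eta(M,L)+(R+1)\delta(M)+4\varepsilon M^2.$$
Let $\varepsilon\to0$, $L\to\infty$, $M\to\infty$, $R\to\infty$ and $M_0\to\infty$, in this order. ∎

*Proof of Theorem A.* Lemmas 1 and 2 give $\limsup_nd_{TV}(V_{\omega,n},\Pi^L_{\omega,n})\le3\Delta_L$. This proves part 1.

For part 2, let $U_L(z)=\int u_L(\omega,z)\,dm$. Applying (4) to each coefficient gives
$$U_L(z)=\lim_n\sum_{j<n}\mu_\omega\big(X_jz^{X_{j+1}+\dots+X_{j+L}}\big).$$
Since $\max_{j<n}p_j\to0$, any fixed number of terms near $j=n$ can be ignored. For $L'>L$ and $|z|\le1$, it follows that $|U_L(z)-U_{L'}(z)|\le2\Delta_L$. So $U_L$ converges uniformly on the closed disc to a continuous function $U$, holomorphic inside, with $U(1)=\int t\,dm$. Put $\Psi=(1-z)U$.

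Let $f\ge0$ be continuous on $[0,1]$, and take $w_j=e^{-f(j/n)}$. By uniform continuity of $f$ and (4),
$$\mathbb EW'\to\int_0^1(1-e^{-f(u)})\,U_L(e^{-f(u)})\,du.$$
Letting $L\to\infty$ and using (3) and Lemma 2, we obtain
$$\mu_\omega\big(e^{-N_{\omega,n}(f)}\big)\to\exp\Big(-\int_0^1\Psi(e^{-f(u)})\,du\Big).$$

It remains to identify the form of $\Psi$. For $w_j\equiv z\in[0,1]$,
$$\mathbb EW=\sum_{\ell\geq1}\lambda_\ell^{L,n}(1-z^\ell),\qquad\lambda_\ell^{L,n}=\sum_j\mu_\omega(|Y_j|=\ell).$$
The sets $j+Y_j$ are disjoint subsets of $V$, so $\sum_\ell\ell\lambda_\ell^{L,n}\le\sum_jp_j$ is bounded. Take subsequential limits of the weights, first in $n$ and then in $L$, and call them $\lambda_\ell$. The first-moment bound allows passage to the limit in the series.

Since $|\mathbb EW-\mathbb EW'|\le2b_1$, we get $\Psi(z)=\sum\lambda_\ell(1-z^\ell)$ on $[0,1]$, and hence on the closed disc. Dividing by $1-z$ and letting $z\uparrow1$ gives $\sum\ell\lambda_\ell=U(1)$. Convergence of Laplace functionals now proves part 2.

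For part 3, fix $k$. With probability tending to $1$ under $\mu_\omega$, and hence under $\rho$, there is no visit before time $k$. All later visits are determined by $T_\omega^kx$. So the laws of $V_{\omega,n}$ under $\rho$ and $\mu_\omega$ are asymptotically within $d_{TV}((T^k_\omega)_*\rho,\mu_{\sigma^k\omega})$ of each other. Let $k\to\infty$. ∎

## 4. Proof of Theorem B

### 4.1 The criterion

We may assume $C\ge1$. Apply (D2) to $f=\phi_\omega1_{H_{\omega,n}}$ and integrate over $H_{\sigma^k\omega,n}$. Using $\nu_\omega\le K(\omega)\mu_\omega$, we get
$$n\mu_\omega(X_0X_k)\le t^*(\sigma^k\omega)\Big(\frac{t^*(\omega)}n+K(\sigma^k\omega)^2C(\omega)^2a_\omega(k)\Big).\tag{6}$$
This is (H1), after renaming the constants.

Let $0\in F\subset[0,L]$. The function $f_n=P^L_\omega(\phi_\omega X_F)$ is obtained from $\phi_\omega$ by applying transfer operators and multiplying by target indicators. By (D1),
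$$\|f_n\|\le\prod_{i=0}^LC(\sigma^i\omega)^2.$$
If $B$ is determined by $(X_k)_{k\ge L+r}$, then it is a preimage under $T_\omega^{L+r}$. So (D2) gives
$$|\mathrm{Cov}_{\mu_\omega}(X_F,1_B)|\le K(\sigma^{L+r}\omega)\,a_{\sigma^L\omega}(r)\,\|f_n\|.\tag{7}$$

Choose $M$ with $m(K\le M)>0$. By Birkhoff's theorem there is $c'>0$ such that, for large $n$, at least $c'n$ integers $r\in[\varepsilon n/2,\varepsilon n-L]$ satisfy $K(\sigma^{L+r}\omega)\le M$. One of these integers satisfies
$$a_{\sigma^L\omega}(r)\le\frac1{c'n}\sum_{i\ge\varepsilon n/2}a_{\sigma^L\omega}(i)=o(1/n).$$
Using this $r$ in (7) proves (H2).

Finally, $\nu_\omega\ll\mu_\omega$. The distance $d_{TV}((T_\omega^k)_*\nu_\omega,\mu_{\sigma^k\omega})$ is nonincreasing in $k$. By (D2) it tends to $0$ along the times with $K(\sigma^k\omega)\le M$. This proves part 1.

### 4.2 The rate

Under the uniform hypotheses, (6) gives $b_1=O(\gamma^L+g/n)$. Also $b_2=O(g/n)$.

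For $g>2L$, use the expansion behind (5) together with (7), with $2L$ in place of $L$. This gives $b_3\le nc_0^L\gamma^{g-2L}$ for a constant $c_0$.

Take $L=\lceil c_1\log n\rceil$ with $\gamma^L\le1/n$. Take $g$ to be a sufficiently large fixed multiple of $L$, so that $b_3\le1/n$. Lemma 1 proves part 2.

### 4.3 Optimality

The doubling map satisfies the hypotheses of part 2 on $BV$, since $\operatorname{var}(Pf)\le\frac12\operatorname{var}f$.

Let $n=2^\ell$. A visit is then an occurrence of the binary word $10^{\ell-1}$, which cannot overlap itself. Occurrences at mutual distances at least $\ell$ are independent, and each has probability $1/n$. Counting the possible positions gives
$$r!\,\mathbb E\binom{S_n}r=\prod_{i=0}^{r-1}\Big(1-\frac{(r-1)(\ell-1)+i}n\Big)_+=1-r(r-1)\eta+O(r^4\eta^2),\qquad\eta=\frac{\ell-1/2}n.$$
The error is uniform in $r$, because $1-\sum y_i\le\prod(1-y_i)_+\le e^{-\sum y_i}$ for $y_i\geq0$. Summing over $r$ gives, uniformly on $|z|\le1$,
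$$\mathbb Ez^{S_n}=e^{z-1}\big(1-\eta(z-1)^2\big)+O(\eta^2).$$
Hence the probabilities $q_j=\mathbb P(S_n=j)$ satisfy
$$(q_0,q_1,q_2)=e^{-1}\big(1-\eta,\ 1+\eta,\ \tfrac12(1+\eta)\big)+O(\eta^2),$$
and so $2q_0q_2-q_1^2=-2e^{-2}\eta+O(\eta^2)$.

Every compound Poisson law has $q_1=\lambda_1q_0$ and $q_2=(\lambda_2+\lambda_1^2/2)q_0$, so it satisfies $2q_0q_2-q_1^2\ge0$. This expression is $6$-Lipschitz with respect to $d_{TV}$. Part 3 follows. ∎

### 4.4 Recovering (1)

In [1], the operator $P_\omega$ is $\lambda_{\omega,0}^{-1}\mathcal L_{\omega,0}$. Condition (S) gives (H0). The unperturbed parts of (C3), (C4) and (C7) give (D2), with nonrandom constants.

Conditions (B) and (C5) give (D1) when the transfer operators are bounded and multiplication in $\mathcal B_\omega$ is continuous. These two properties are not among the numbered hypotheses of [1]. They hold in all its examples, and a multiplication bound is used there in passing from (C4) to decay of correlations.

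Next, we have the identity
$$X_0z^{X_1+\dots+X_L}=X_0-(1-z)\sum_{k=0}^{L-1}X_0z^{X_1+\dots+X_k}X_{k+1}.$$
Put $t_n(\omega)=n\mu_\omega(H_{\omega,n})$ and $z=e^{is}$. In the notation of [1], the identity gives
$$n\mu_\omega(X_0z^{X_1+\dots+X_L})=t_n(\omega)-\sum_{k<L}t_n(\sigma^{k+1}\omega)\,\hat q^{(k)}_{\sigma^{k+1}\omega,n}(s).$$
By (S) and (C8), these polynomials of degree at most $L$ converge at $L+1$ distinct points. So (H3) holds.

By definition, $\theta_\omega(s)=1-\sum_k\hat q^{(k)}_{\omega,0}(s)$. The bound (6), here with uniform constants, lets us interchange this sum with the integral over $\Omega$. Therefore
$$\Psi(e^{is})=(1-e^{is})\int t_\omega\theta_\omega(s)\,dm,$$
and Theorem A gives (1) under both $\mu_\omega$ and $\nu_\omega$.

## 5. Proof of Theorem C

### 5.1 Compactness replaces a decay rate

**Lemma 3.** Let $(\mu_\omega)$ be exact, let $\mathcal K\subset L^1[0,1]$ be compact, and let $\Gamma\subset\Omega$ have positive measure. Suppose that, for a.e. $\omega$, every finite $F\ni0$ and every $\varepsilon>0$, there is $c<\infty$ such that
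$$\operatorname{dist}_{L^1}\big(nP^k_\omega(h_\omega X_F),\,c\mathcal K\big)\to0\qquad(n\to\infty),$$
uniformly over $k\in[\varepsilon n/4,\varepsilon n/2]$ with $\sigma^k\omega\in\Gamma$. Then (H2) holds.

*Proof.* Put
$$Q_\omega f=f1_{\{h_\omega>0\}}-h_\omega\int_{\{h_\omega>0\}}f.$$
This operator has norm at most $2$ on $L^1$. By exactness and compactness, the measurable functions
$$e_r(\omega)=\sup_{f\in\mathcal K}\|P_\omega^rQ_\omega f\|_1$$
tend to $0$ a.e. By Egorov's theorem, they do so uniformly on some $\Gamma'\subset\Gamma$ of positive measure.

For a.e. $\omega$ and all large $n$, Birkhoff's theorem provides $k\in[\varepsilon n/4,\varepsilon n/2]$ with $\sigma^k\omega\in\Gamma'$. Let $u=nP_\omega^k(h_\omega X_F)$ and $r=\lfloor\varepsilon n/2\rfloor$. Since $0\le u\le nh_{\sigma^k\omega}$,
$$Q_{\sigma^k\omega}u=nP_\omega^k\big(h_\omega(X_F-\mu_\omega(X_F))\big).$$
As $k+r\le\varepsilon n$, it follows that
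$$\psi_{F,\varepsilon,n}(\omega)\le\|P^r_{\sigma^k\omega}Q_{\sigma^k\omega}u\|_1\le c\sup_{\Gamma'}e_r+2\operatorname{dist}(u,c\mathcal K)\to0.\qquad∎$$

We use the following observation in both classes. For admissible targets and fixed $\omega$ and $F\ni0$, the set $\{X_F=1\}\subset H_{\omega,n}$ is a union of intervals whose number is bounded in $n$. This holds because each $T_\omega^k$ has finitely many monotone branches.

### 5.2 Part 1 for class (E)

Write $\|f\|=\operatorname{var}f+\|f\|_1$, so that $\|f\|_\infty\le\|f\|$. The next estimate is a random Lasota–Yorke inequality of the type proved by Buzzi [5]. We include a proof. It does not use exactness.

**Lemma 4.** There are $\gamma<1$ and a finite measurable $K_0$ such that
$$\|P_\omega^kf\|\le K_0(\sigma^k\omega)\big(\gamma^k\|f\|+\|f\|_1\big).\tag{8}$$
Every equivariant family of probability densities satisfies $\|h_\omega\|\le K_0(\omega)$ a.e.

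*Proof.* Consider one piecewise monotone map, and let $\tilde G$ be $1/|T'|$ redefined as $0$ at the branch endpoints. Summing over branches gives Rychlik's inequality $\operatorname{var}(Pf)\le\operatorname{var}(f\tilde G)$ [14]. Hence $\|P_\omega\|\le D(\omega)$ for some $D\ge1$ with $\log D\in L^1(m)$.

The one-sided jumps of $\tilde G$ are at most $\sup\tilde G$. So $[0,1]$ can be divided into finitely many closed intervals $I$, with disjoint interiors, such that $\operatorname{var}_I\tilde G\le2\sup\tilde G$. Using $\sup_I|f|\le\operatorname{var}_If+|I|^{-1}\int_I|f|$, we obtain
$$\|Pf\|\le3\sup\tilde G\,\|f\|+B\|f\|_1$$
for some $B<\infty$.

Choose $s(\omega)\ge\sup G_\omega$ with $\log s\in L^1$ and $\int\log s<0$. Choose $R$ with $\log3+R\int\log s<0$, and put $\kappa_0(\omega)=3\prod_{i<R}s(\sigma^i\omega)$. The last inequality, applied to $T_\omega^R$, gives
$$\|P_\omega^Rf\|\le\kappa_0(\omega)\|f\|+B(\omega)\|f\|_1.$$
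The least such $B(\omega)\geq0$ is measurable, since it suffices to test step functions with rational data.

Put $\kappa=\kappa_0$ on $\{B\le M\}$ and $\kappa=\prod_{i<R}D\circ\sigma^i$ elsewhere. For large $M$,
$$\int\log\kappa\,dm<0,\qquad\|P_\omega^Rf\|\le\kappa(\omega)\|f\|+M\|f\|_1.\tag{9}$$

For a.e. $\omega$ and each $0\le r<R$, the limit of $q^{-1}\sum_{i=1}^q\log\kappa(\sigma^{-r-iR}\omega)$ exists. The average of these $R$ limits is $\int\log\kappa\,dm$. Choose $r=r(\omega)$ whose limit is at most this average.

For $k\ge r$, write $k=r+qR+r'$ with $0\le r'<R$. In $P^k_{\sigma^{-k}\omega}$, the first $r'$ steps have norm $e^{o(k)}$, since $\log D\in L^1$. The last $r$ steps have norm independent of $k$. Iterate (9) over the $q$ blocks in between. The products $\prod_{i=1}^q\kappa(\sigma^{-r-iR}\omega)$ decay exponentially and are therefore summable. Thus
$$\|P^k_{\sigma^{-k}\omega}f\|\le K_0(\omega)(\gamma^k\|f\|+\|f\|_1)$$
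for any fixed $\gamma\in(\exp(R^{-1}\int\log\kappa),1)$. Enlarging $K_0$ covers $k<r$. This proves (8).

Given $\epsilon>0$, there are $M'$ and a set of positive measure on which $h_\omega$ is within $\epsilon$ in $L^1$ of a function of norm at most $M'$. Almost every backward orbit visits this set infinitely often. By (8), a.e. $h_\omega$ is then within $\epsilon$ of a function of norm at most $K_0(\omega)(1+2\epsilon)$. Lower semicontinuity of the variation gives $\|h_\omega\|\le K_0(\omega)$. ∎

Lemma 4 and admissibility give $c_F(\omega):=\sup_n\|h_\omega X_F\|<\infty$. By (8),
$$\|P_\omega^k(h_\omega X_F)\|\le K_0(\sigma^k\omega)\big(\gamma^kc_F(\omega)+t^*(\omega)/n\big).$$
Take $F=\{0\}$ and integrate over $H_{\sigma^k\omega,n}$, whose length is at most $\ell^*(\sigma^k\omega)/n$. This gives (H1).

The same inequality verifies the hypothesis of Lemma 3. Take $\Gamma=\{K_0\le M\}$ with $M$ large, and let $\mathcal K$ be the unit ball of $BV$, which is compact in $L^1$. This gives (H2).

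### 5.3 Part 1 for class (I)

**Geometry.** Let $v_\omega:[0,1]\to[0,\frac12]$ be the inverse of the left branch. It is increasing and concave, and $x/2\le v_\omega(x)\le x$. Put
$$w_i(\omega,x)=v_{\sigma^{-i}\omega}\circ\dots\circ v_{\sigma^{-1}\omega}(x),\qquad w_0(\omega,x)=x,\qquad d_k(\omega)=w_k(\sigma^k\omega,1).$$
Either inverse branch sends an interval of length $l$ to an interval of length at most $v_\omega(l)$. So every *$k$-cylinder*, meaning a branch domain of $T_\omega^k$, has length at most $d_k(\omega)$.

Choose $\beta<1$ with $m(\alpha\le\beta)>0$, and put $\tau=1/\beta>1$. Let $v$ be the left inverse branch for the parameter $\beta$. The equation $x=v(x)(1+(2v(x))^\beta)$ shows that $v(x)^{-\beta}-x^{-\beta}$ is bounded below by a positive constant. Hence $v^j(1)=O(j^{-\tau})$.

We have $v_\omega\le v$ when $\alpha(\omega)\le\beta$, and $v_\omega\le\mathrm{id}$ always. Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$ therefore gives a finite measurable $A$ with
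$$\max\{d_k(\omega),w_k(\omega,1)\}\le A(\omega)(1+k)^{-\tau}.\tag{10}$$
Since also $w_i(\omega,x)\le x$, we get, with $A'=A^\beta/(1-\beta)$,
$$\sum_{i\ge0}w_i(\omega,x)\le\int_0^\infty\min(x,A(\omega)u^{-\tau})\,du=A'(\omega)x^{1-\beta}.\tag{11}$$
Fix a set $\Gamma=\{A\le M\}$ of positive measure.

**Two transfer operator estimates.** All inverse branches of $T_\omega^k$ are increasing and concave. So $P_\omega$ preserves the set $\mathcal D$ of nonincreasing probability densities. Also, for a $k$-cylinder $Z$, the function $P_\omega^k1_Z$ is nonincreasing with integral $|Z|$, so its value at $y$ is at most $|Z|/y$.

An interval $J$ meets at most two $k$-cylinders that it does not contain. Hence
$$P_\omega^k1_J(y)\le\frac{|J|+2d_k(\omega)}y.\tag{12}$$
For the same reason, $P_\omega^k1_J$ is the sum of a nonnegative nonincreasing function and a nonnegative function of integral at most $2d_k(\omega)$.

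Next, $\int_0^xP_\omega f=\int_0^{v_\omega(x)}f+\int_{1/2}^{(1+x)/2}f$. For $f\ge0$ and $f_j=P_\omega^jf$, iterating this identity gives
$$\int_0^xf_k\le\int_0^{w_k(\sigma^k\omega,x)}f+\frac12\sum_{i<k}w_i(\sigma^k\omega,x)\sup_{[1/2,1]}f_{k-1-i}.\tag{13}$$

**Existence of $h_\omega$.** Functions in $\mathcal D$ are at most $2$ on $[\frac12,1]$. By (11), (13) and monotonicity,
$$P^k_{\sigma^{-k}\omega}1(x)\le A'(\omega)x^{-\beta}.$$
These functions have integral $1$ on each fibre, so they are uniformly integrable on $\Omega\times[0,1]$. They are the iterates of $1$ under the transfer operator of the skew product.

A weak $L^1$ limit point $h$ of their Cesàro averages is therefore equivariant. It satisfies $h_\omega\in\mathcal D$ a.e., since this condition defines a closed convex set. In particular, $h_\omega(x)\le1/x$.

The support of $h_\omega$ is an interval $[0,y(\omega)]$. The left branch gives $y(\sigma\omega)\ge y(\omega)$, with strict inequality if $y(\omega)<1$. Invariance of $m$ forces $y=1$ a.e. So $\mu_\omega$ is equivalent to Lebesgue measure.

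**Exactness.** We use the lower-function method of Lasota and Yorke [12]. Choose $\delta\in(0,1)$ with $A'\delta^{1-\beta}\le1/4$ on $\Gamma$.

Let $f$ be a probability density that is constant on $j$-cylinders. Then $f_j\in\mathcal D$. Applying (13) from time $j$ shows that $\int_0^\delta f_k\le1/2$ for all large $k$ with $\sigma^k\omega\in\Gamma$. Since $f_k\in\mathcal D$, this forces $f_k\ge1/2$ on $[0,\delta]$.

By (10), such densities are dense among all probability densities. As $P_\omega$ contracts $L^1$, we obtain $\lim_k\|P^k_\omega(f-f')\|_1\le2-\delta$ for any two probability densities. Equivalently,
$$\lim_k\|P_\omega^kf\|_1\le(1-\delta/2)\|f\|_1\qquad\text{whenever }\textstyle\int f=0.$$
Apply this to $P_\omega^jf$ on the fibre over $\sigma^j\omega$, and let $j\to\infty$. The limit on the left is then at most $1-\delta/2$ times itself, so it is zero.

This proves exactness. It also proves uniqueness: another equivariant family $h'$ satisfies $\|h_{\sigma^k\omega}-h'_{\sigma^k\omega}\|_1\to0$ a.e., so $h=h'$ by invariance of $m$.

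**Proof of (H1).** Choose measurable $\delta_0>0$ and $n_0$ such that $H_{\omega,n}\subset[\delta_0(\omega),1]$, up to null sets, for $n\ge n_0(\omega)$. Let $c(\omega)$ bound the number of intervals in $H_{\omega,n}$. If $n\ge\max(n_0(\omega),n_0(\sigma^k\omega))$, then (12) and $h_\omega\le1/x$ give
$$n\mu_\omega(X_0X_k)\le\frac{\ell^*(\sigma^k\omega)}{\delta_0(\sigma^k\omega)\,\delta_0(\omega)}\Big(\frac{\ell^*(\omega)}n+2c(\omega)d_k(\omega)\Big).$$
For the remaining $n$, the left side is at most $t^*(\omega)n_0(\omega)n_0(\sigma^k\omega)/n$. Since $\sum_kd_k(\omega)<\infty$, (H1) follows.

**Proof of (H2).** Fix $\omega$, $F$ and $\varepsilon$; constants may depend on them. Let $k\in[\varepsilon n/4,\varepsilon n/2]$ with $\sigma^k\omega\in\Gamma$. For an interval $J$, the estimates (10)–(13) give
$$\int_0^xP_\omega^k1_J\le d_k(\omega)+\sum_{i<k}w_i(\sigma^k\omega,x)\big(|J|+2d_{k-1-i}(\omega)\big)\le c\big(|J|x^{1-\beta}+k^{-\tau}\big).$$
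Here we used $\sum_{i<k}(1+i)^{-\tau}(k-i)^{-\tau}=O(k^{-\tau})$.

For large $n$,
$$h_\omega X_F=\int_0^{1/\delta_0(\omega)}1_{\{X_F=1\}\cap\{h_\omega>s\}}\,ds.$$
Since $h_\omega$ is monotone, each set in this integral is a union of boundedly many intervals of length $O(1/n)$. It follows that $u=nP_\omega^k(h_\omega X_F)$ splits as $u_1+u_2$, where $u_1,u_2\ge0$, the function $u_1$ is nonincreasing, and
$$\|u_2\|_1\le\eta_n,\qquad\int_0^xu\le c'x^{1-\beta}+\eta_n,\qquad\eta_n=c'n^{1-\tau}\to0.$$

Put $y_n=\eta_n^{1/(1-\beta)}$. For $x\ge y_n$, monotonicity gives $u_1(x)\le(c'+1)x^{-\beta}$. Also $\int_0^{y_n}u\le(c'+1)\eta_n$. So $u$ is within $(c'+2)\eta_n$ in $L^1$ of the function $\min(u_1,(c'+1)x^{-\beta})$. This function belongs to $(c'+1)\mathcal K$, where
$$\mathcal K=\{f\text{ nonincreasing}:\ 0\le f(x)\le x^{-\beta}\}.$$
The set $\mathcal K$ is compact in $L^1$, by Helly's theorem and dominated convergence. Lemma 3 gives (H2). This completes the proof of part 1.

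### 5.4 Part 2 for exact families

The ball targets are admissible, so it remains to check (H3) and compute $\Psi$. For large $n$ the balls in a given fibre are disjoint. On each half of a ball, substitute $x=x_i\pm u/n$.

For fixed $k$, the one-sided limits
$$h_\omega(x_i\pm),\qquad y=T_\omega^k(x_i\pm),\qquad D=|(T_\omega^k)'(x_i\pm)|\in(0,\infty]$$
exist by bounded variation or monotonicity. Moreover, $n|T_\omega^k(x_i\pm u/n)-y|\to uD$ for $u>0$.

Thus $X_k(x_i\pm u/n)$ converges for all but at most one $u>0$. Its limit is $1$ exactly when $k$ is counted by $R(\omega,i,\pm,u)$. The density $h_\omega$ is bounded near the centres, so dominated convergence gives (H3) with
$$u_L(\omega,z)=\sum_{i,\pm}h_\omega(x_i\pm)\int_0^{r_i(\omega)}z^{R_L(\omega,i,\pm,u)}\,du,$$
where $R_L$ counts only $k\le L$.

For $0\le z<1$, these functions are bounded by $t^*$ and decrease in $L$. Theorem A(2) therefore gives (2). By exactness, Theorem A(3) applies to every $\rho\ll\mu_\omega$. This finishes class (I) and proves Corollary D.

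### 5.5 Removing exactness in class (E)

We absorb the failure of exactness into the driving system. Let $\mathcal T_\omega=\bigcap_k(T_\omega^k)^{-1}(\text{Borel sets})$, considered modulo $\mu_\omega$. By the reverse martingale theorem, for $f\in L^1(\mu_\omega)$,
$$\frac{P_\omega^k(fh_\omega)}{h_{\sigma^k\omega}}\circ T_\omega^k\to\mu_\omega(f\mid\mathcal T_\omega)\quad\text{a.e. and in }L^1(\mu_\omega).\tag{14}$$
In particular, a family for which $\mathcal T_\omega$ is trivial a.e. is exact.

*The algebra $\mathcal T_\omega$ is finite.* Let $A_1,\dots,A_q\in\mathcal T_\omega$ be disjoint and of positive measure. Put $f_i=h_\omega1_{A_i}/\mu_\omega(A_i)$. Each $A_i$ is a preimage under $T^k_\omega$, so the sets $\{P_\omega^kf_i>0\}$ are disjoint up to null sets.

Choose probability densities $\tilde f_i\in BV$ with $\|f_i-\tilde f_i\|_1\le1/2$, and choose $M$ with $m(K_0\le M)>0$. By (8), there is $k$ such that $P_\omega^k\tilde f_i\le2M$ for all $i$. The integral of $P_\omega^k\tilde f_i$ over $\{P_\omega^kf_i>0\}$ is at least $1/2$. So each of these sets has length at least $1/(4M)$, and $q\le4M$.

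*The atoms are permuted.* The map $T_\omega^{-1}$ sends $\mathcal T_{\sigma\omega}$ into $\mathcal T_\omega$ and preserves measure. It is also onto. Indeed, if $A=(T_\omega^k)^{-1}B_k$ for every $k$, then
$$A=T_\omega^{-1}\Big(\limsup_k\,(T_{\sigma\omega}^{k-1})^{-1}B_k\Big).$$
So $T_\omega^{-1}$ induces a bijection between the atoms.

*The atoms can be labelled measurably.* By (14), the sequence $(\mu_\omega(I\mid\mathcal T_\omega)(x))_I$, indexed by rational intervals $I$, is jointly measurable in $(\omega,x)$. It is a.e. constant on each atom and takes different values on different atoms. Compose it with a Borel injection $\mathbb R^{\mathbb N}\to\mathbb R$, and list in increasing order the values that have positive $\mu_\omega$-measure. This gives a measurable labelling $A_{\omega,1},\dots,A_{\omega,q}$. The number $q$ is $\sigma$-invariant, hence a.e. constant.

Define permutations $\pi_\omega$ by $T_\omega^{-1}A_{\sigma\omega,\pi_\omega(i)}=A_{\omega,i}$. Put
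$$\Omega'=\Omega\times\{1,\dots,q\},\qquad\sigma'(\omega,i)=(\sigma\omega,\pi_\omega(i)),\qquad m'(d\omega,i)=\mu_\omega(A_{\omega,i})\,m(d\omega).$$
This system is invertible. It is a factor of the ergodic skew product, so it is ergodic. The $\sigma'$-invariant function $\mu_\omega(A_{\omega,i})$ therefore equals $1/q$.

Over this new base, use the same maps and targets, with the densities $h_{(\omega,i)}=qh_\omega1_{A_{\omega,i}}$. The resulting system is of class (E), and its densities are equivariant. It is exact by (14), and it satisfies (H0) with the bound $qt^*$.

Section 5.4 applies to this system. For a.e. $\omega$, every $i$, and every initial law absolutely continuous with respect to $h_{(\omega,i)}\mathrm{Leb}$, it gives one and the same compound Poisson limit. The exponent is (2), because $q^{-1}\sum_ih_{(\omega,i)}=h_\omega$. Every $\rho\ll\mu_\omega$ is a finite mixture of such initial laws. This proves Theorem C. ∎
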